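\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{mathtools}

\title{A short proof that continuous rational functions are deterministic regular}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof that continuous rational functions are deterministic regular}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Transducers}
\keywords{infinite words, rational functions, continuity, two-way transducers}

\newcommand{\oNT}{\textnormal{1-\textsf{nT}}}
\newcommand{\tDT}{\textnormal{2-\textsf{dT}}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\double}{\mathsf{double}}
\newcommand{\pref}{\sqsubseteq}
\newcommand{\cT}{\mathcal{T}}
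\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\maketitle

\begin{abstract}
A function of infinite words is rational when a non-deterministic one-way transducer computes it. Carton and Douéneau-Tabot proved that every continuous rational function extends, effectively, to a function computed by a deterministic two-way transducer. Their proof rests on an intricate register machine and on several conversions between models.

We give a short and self-contained proof of their theorem. The runs on a given input are arranged in a tree of bounded width, whose infinite branches can only separate once the remaining output is periodic. A two-way transducer then explores this tree. It keeps writing while it waits for a branch to die, thanks to a reserve of one letter per node, which is governed by a single invariant.
\end{abstract}

\section{Introduction}

A transducer is a finite automaton whose transitions write words. Two classical ways to make it more expressive are to let it guess and to let it move its head in both directions. The first gives the non-deterministic one-way transducers (\oNT), whose functions are called \emph{rational}. The second gives the deterministic two-way transducers (\tDT). Over finite words, two-way moves can always replace guesses, because the machine may inspect the rest of its input before it writes~\cite{HU67,CJ77}.

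\subparagraph*{Infinite words.}
Over infinite words this inspection may never end. A \tDT{} writes each letter after seeing a finite prefix of its input, so the functions it computes, called \emph{deterministic regular}, are continuous. Rational functions need not be continuous, although it is decidable whether they are~\cite{Pri01}. Dave, Filiot, Krishna and Lhote~\cite{DFKL20} conjectured that continuity is the only obstacle, even for the larger class of regular functions of~\cite{AFT12}. After a partial result of Filiot and Winter~\cite{FW21}, the rational case was settled by Carton and Douéneau-Tabot~\cite{CD22}; see also the thesis~\cite{Dou23}.

Their proof starts from an unambiguous transducer and annotates the input with \emph{compatible sets} of states. It then builds a streaming string transducer which has two modes, and whose registers and counters are indexed by the decreasing chains of compatible sets. Further theorems remove the annotation, make the machine copyless, and convert it into a \tDT. Later work~\cite{CDFW23} provides general tools for steps of this last kind, namely closure under composition and removal of finite look-ahead. We know of no proof that avoids the central construction.

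\subparagraph*{Contributions.}
This paper proves the theorem of~\cite{CD22}, effectiveness included, by building the \tDT{} directly. We use neither unambiguity, nor compatible sets, nor registers, nor any closure theorem. Apart from König's lemma and elementary facts about finite automata, everything that we need is proved here.

The proof has two independent halves. In the first, we group the runs whose outputs are close to each other. The groups form a tree that a finite automaton produces level by level. By continuity, all its infinite branches carry the correct output. After recoding, two of them can only separate when the rest of this output repeats a single letter.

In the second half, a \tDT{} walks down such a tree. At each node it scans the input until only one child survives. This scan may be infinite, so the machine has to write during it, and it must not write the same letters again later. To achieve this, every path may withdraw one letter from its labels, provided that this letter commutes with what is still pending on that path. When all the nodes of a level hold the same letter, the letter is written.

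Several ingredients come from earlier work. Constant states (\cref{lem:runs}) appear in~\cite{BC04}, and are used for the same purpose as here in~\cite{CD22}. \cref{lem:period} is a variant of the ``looping futures'' lemma of~\cite{CD22}, and the idea of writing periodic output early is also taken from that paper. Our grouping of runs is the subset construction with delays~\cite{Cho77,BC02}, which we allow to branch; a different branching version is given in~\cite{JF15}. Bounded trees of runs serve to remove guesses in~\cite{CD22,CDFW23}, and the way our machine returns from a scan is due to Hopcroft and Ullman~\cite{HU67}. The new points are the reduction to the trees of \cref{def:represent} and the one-letter reserve.

\subparagraph*{Outline.}
Sections~\ref{sec:rational} and~\ref{sec:detreg} define the two models. Section~\ref{sec:main} states the theorem and constructs the trees. Section~\ref{sec:machine} constructs the \tDT.

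\section{Rational functions}
\label{sec:rational}

Alphabets are finite. We write $x[i]$ for the $i$-th letter of a word $x$, $x[i{:}j]$ for the factor $x[i]\cdots x[j]$ (empty if $j<i$), $\pref$ for the prefix order, and $\alpha\wedge\beta$ for the longest common prefix of $\alpha$ and $\beta$. The \emph{distance} between two finite words is $|\alpha|+|\beta|-2|\alpha\wedge\beta|$. It satisfies the triangle inequality, and it does not change when a common prefix is removed. For an infinite word $y$, let $\sigma^k(y)$ be $y$ without its first $k$ letters. We say that $y$ has \emph{period} $p\ge 1$ if $\sigma^p(y)=y$.

\begin{definition}
A \emph{non-deterministic one-way transducer} (\oNT) $\cT=(A,B,Q,I,F,\Delta,\lambda)$ has input and output alphabets $A$ and $B$, a finite set of states $Q$, initial and final states $I,F\subseteq Q$, transitions $\Delta\subseteq Q\times A\times Q$, and an output function $\lambda\colon\Delta\to B^*$.
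\end{definition}

A \emph{run} is a finite or infinite path of transitions, and its \emph{output} is the concatenation of their outputs. It is \emph{initial} if it starts in $I$. It is \emph{successful} if it visits $F$ infinitely often and has an infinite output, wherever it starts. A partial function $f\colon A^\omega\rightharpoonup B^\omega$ is \emph{rational} if, for some \oNT, the pairs $(x,f(x))$ are exactly the inputs and outputs of the initial successful runs.

A sequence of infinite words \emph{converges} to $x$ if each finite prefix of $x$ is a prefix of all but finitely many of them. The function $f$ is \emph{continuous} if $f(x_i)$ converges to $f(x)$ whenever words $x_i\in\Dom(f)$ converge to a word $x\in\Dom(f)$.

\begin{example}[from~\cite{CD22}]
\label{ex:double}
The function $\double$ on $\{0,1,2\}^\omega$ doubles every maximal block of $0$s that is followed by a $2$, and copies everything else. It is continuous. A \oNT{} computes it by guessing, at the start of each block, whether to write $0$ or $00$ for each $0$. On the input $0^\omega$, neither guess is ever refuted.
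\end{example}

\section{Deterministic regular functions}
\label{sec:detreg}

\begin{definition}
A \emph{deterministic two-way transducer} (\tDT) has a finite set of states, an initial state, and a partial transition function. This function maps a state and a letter of $A\uplus\{\vdash\}$ to a new state, a move to the left or to the right, and an output word in $B^*$.
\end{definition}

On input $x\in A^\omega$ the tape contains ${\vdash}x$, and the head starts on $\vdash$, at position $0$. The machine maps $x$ to $y\in B^\omega$ if its head tends to infinity and the concatenation of its outputs is $y$. The partial functions obtained in this way are called \emph{deterministic regular}. The head tends to infinity if and only if it visits every position, since a deterministic run that repeats a configuration stays in a bounded part of the tape.

We need one classical fact, whose proof we recall.

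\begin{lemma}[Hopcroft and Ullman~\cite{HU67}]
\label{lem:HU}
Let $\cA$ be a complete deterministic finite automaton, and let $d_i$ be its state after reading $x[1{:}i]$. A \tDT{} that may consult $d_i$ when its head is at position $i$ can be effectively turned into an equivalent ordinary \tDT.
\end{lemma}

\begin{proof}
The new machine stores $d_i$, which is easy to update on a right move. Consider a left move from position $i\ge1$. Call \emph{candidates} the states that $x[i]$ sends to $d_i$. The machine walks to the left. At position $k\le i-1$ it stores, for each candidate $d$, the set of states that $x[k{+}1{:}i{-}1]$ sends to $d$. It stops as soon as only one of these sets is non-empty, or $k=0$. The set of the candidate $d_{i-1}$ contains $d_k$, so in both cases $d_{i-1}$ is identified.

If $k<i-1$, the head must be brought back. At position $k+1$ at least two of the sets were non-empty. The machine takes a state from each of two such sets, and runs $\cA$ rightwards from both. The two runs meet for the first time at position $i$, and one left move ends the simulation. No new position has been visited.
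\end{proof}

\section{Continuous rational functions are deterministic regular}
\label{sec:main}

\begin{theorem}[\cite{CD22}]
\label{thm:main}
Given a \oNT{} that computes a continuous function $f\colon A^\omega\rightharpoonup B^\omega$, one can build a \tDT{} that computes a function $f'$ with $f'(x)=f(x)$ for all $x\in\Dom(f)$.
\end{theorem}

The two halves of the proof communicate through labelled trees. A \emph{tree} over an alphabet $\Gamma$ has finite \emph{levels} $V_0,V_1,\dots$, where $V_0$ consists of the root. For $i\ge1$, each $v\in V_i$ has a parent in $V_{i-1}$ and a \emph{label} $\lab(v)\in\Gamma^*$. Every node counts among its own ancestors and descendants. We let $\val(v)$ be the concatenation of the labels from the root down to $v$, and we define the \emph{output} of an infinite branch in the same way. Two infinite branches \emph{fork at} $v$ if $v$ is their last common node.

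\begin{definition}
\label{def:represent}
A tree \emph{represents} the word $y\in\Gamma^\omega$ if:
\begin{description}
\item[(T1)] it has an infinite branch, and all its infinite branches have output $y$;
\item[(T2)] whenever two infinite branches fork at $v$, we have $y=\val(v)\,b^\omega$ for some $b\in\Gamma$.
\end{description}
\end{definition}

\begin{definition}
A family of trees $(T_x)_{x\in A^\omega}$ is \emph{sequential} if the nodes of each level have distinct names, taken from a fixed finite set, and there is a complete deterministic finite automaton whose state after $x[1{:}i]$ determines level $i$ of $T_x$. This means that it determines the names of the nodes and, if $i\ge1$, their labels and the names of their parents.
\end{definition}

\begin{proposition}
\label{prop:trees}
Given a \oNT{} that computes a continuous function $f\colon A^\omega\rightharpoonup B^\omega$, one can compute $N\ge1$ and a sequential family $(T_x)$ over $\Gamma=B^N$ such that, for all $x\in\Dom(f)$, the tree $T_x$ represents $f(x)$ cut into blocks of length $N$.
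\end{proposition}

\begin{proposition}
\label{prop:machine}
Given a sequential family $(T_x)$, one can build a \tDT{} that maps $x$ to $y$ whenever $T_x$ represents $y$.
\end{proposition}

\cref{thm:main} follows by writing each letter of $B^N$ as a word over $B$. The rest of this section proves \cref{prop:trees}, and Section~\ref{sec:machine} proves \cref{prop:machine}.

\subsection{Two consequences of continuity}

Let $\cT=(A,B,Q,I,F,\Delta,\lambda)$ compute the continuous function $f$. We may assume that $\Dom(f)\neq\varnothing$. A successful run starts from a state $q$ if and only if $q$ can reach a cycle that has a final state and a non-empty output. We delete the other states. For each remaining $q$, such a cycle gives a successful run from $q$ whose output has the form $z_q=\tau_q\theta_q^\omega$, with $\theta_q\ne\varepsilon$.

We first get rid of the acceptance condition.

\begin{lemma}
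\label{lem:runs}
One can build a \oNT{} $\cU$ such that, for all $x\in\Dom(f)$, there is an infinite initial run of $\cU$ on $x$, and every such run has output $f(x)$.
\end{lemma}

\begin{proof}
Call $q$ \emph{constant} if all successful runs from $q$ have output $z_q$. Equivalently, all finite runs from $q$ output prefixes of $z_q$. This is an inclusion between regular languages, so it is decidable. The transducer $\cU$ behaves like $\cT$ until it is in a constant state $q$ for the first time. From then on it remembers $q$ and keeps following the transitions of $\cT$, but it outputs $\tau_q$ on the next transition and $\theta_q$ on each later one. Its final states play no role. The initial runs of $\cU$ and of $\cT$ on a given input are in bijection, so the required run exists.

Let $q_0q_1\cdots$ be any infinite initial run of $\cT$ on $x\in\Dom(f)$, and let $\alpha_i$ be the output of its first $i$ transitions. If a successful run from $q_i$ has input $x'$ and output $z$, then $f(x[1{:}i]\,x')=\alpha_i z$. Hence, by continuity,
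\begin{equation}
\label{eq:limit}
\alpha_i z_i \text{ converges to } f(x), \text{ for any choice of outputs $z_i$ of successful runs from } q_i .
\end{equation}
Suppose that some $q_i$ is constant, and take the least such $i$. Then $\alpha_jz_{q_j}=\alpha_iz_{q_i}$ for all $j\ge i$. By~\eqref{eq:limit} we get $f(x)=\alpha_iz_{q_i}$, which is the output of the corresponding run of $\cU$.

Suppose now that no $q_i$ is constant, so that $\cU$ has the same outputs as $\cT$ along this run. By~\eqref{eq:limit}, it is enough to show that $|\alpha_i|\to\infty$. Otherwise $(q_i,\alpha_i)$ takes some value $(q,\alpha)$ infinitely often. Then~\eqref{eq:limit} gives $\alpha z=f(x)$ for the output $z$ of every successful run from $q$. Thus $q$ is constant, a contradiction.
\end{proof}

Let $n$ bound the numbers of states of $\cT$ and $\cU$, let $M\ge1$ bound the length of the output of a transition of $\cU$, and set $K\coloneqq 2Mn^3$. If two infinite runs drift apart by more than $K$, then the output is ultimately periodic.

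\begin{lemma}
\label{lem:period}
Let $x\in\Dom(f)$. Suppose that, after $i$ transitions, two infinite initial runs of $\cU$ on $x$ have written $k_1$ and $k_2$ letters, with $k_2>k_1+K$. Then $\sigma^{k_2}(f(x))$ has a period $p\le k_2-k_1+K$.
\end{lemma}

\begin{proof}
Consider these two runs together with an initial successful run of $\cT$ on $x$. As long as the same triple of states occurs twice along the prefix $x[1{:}i]$, delete the factor between the two occurrences, from the input and from the three runs. This prefix shrinks to length less than $n^3$, and the two runs of $\cU$ now write $k'_1,k'_2\le K$ letters on it. The new input $x'$ lies in $\Dom(f)$, because the run of $\cT$ is still initial and successful.

Let $y=f(x)$ and $y'=f(x')$. The runs are unchanged after the prefix, so \cref{lem:runs} gives $\sigma^{k_1}(y)=\sigma^{k'_1}(y')$ and $\sigma^{k_2}(y)=\sigma^{k'_2}(y')$. Therefore
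\[
\sigma^{k_1+k'_2}(y)=\sigma^{k'_1+k'_2}(y')=\sigma^{k_2+k'_1}(y).
\]
Since $k_1+k'_2<k_2$, the number $p=(k_2+k'_1)-(k_1+k'_2)$ is positive. It is a period of $\sigma^{k_1+k'_2}(y)$, hence also of its suffix $\sigma^{k_2}(y)$.
\end{proof}

\subsection{Construction of the trees}

\subparagraph*{Clusters.}
Fix $x\in A^\omega$. We first select one initial run of $\cU$ per reachable state. Let $R_0$ be the set of initial runs of length $0$. To obtain $R_i$, extend the runs of $R_{i-1}$ in all possible ways by a transition that reads $x[i]$. Then, among the runs that end in the same state, keep only the one whose last transition is least in some fixed order. Thus $|R_i|\le n$, and every state reachable by reading $x[1{:}i]$ is the end of a run of $R_i$.

Next we partition each $R_i$ into \emph{clusters}, which are the nodes of level $i$ of a tree $S_x$. The root is $R_0$. Given a cluster $C\subseteq R_{i-1}$, take the runs of $R_i$ that extend a run of $C$, and join two of them by an edge if their outputs are at distance at most $K$. The children of $C$ are the connected components of this graph.

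Let $\com(C)$ be the longest common prefix of the outputs of the runs of $C$. If $C'$ is the parent of $C$, then $\com(C')\pref\com(C)$, and we label $C$ by $\com(C')^{-1}\com(C)$. Thus $\val(C)=\com(C)$. By connectedness, the outputs within a cluster are at pairwise distance at most $nK$. Hence each of them is $\com(C)$ followed by at most $nK$ letters, which we call the \emph{advance} of the run. In particular, labels have length at most $L\coloneqq nK+M$.

The family $(S_x)$ is sequential. Indeed, name a cluster by the set of last states of its runs. The names and the advances at level $i-1$ form a bounded amount of information. Together with $x[i]$, they determine the names, advances, parents and labels at level $i$.

Set $N\coloneqq(L+K)!$.

\begin{lemma}
\label{lem:clusters}
Let $x\in\Dom(f)$ and $y=f(x)$. Then $S_x$ satisfies \textnormal{(T1)} for $y$. If two of its infinite branches fork at $C$, then $C$ is not the root and $\sigma^{|\com(C)|+N}(y)$ has period $N$.
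\end{lemma}

\begin{proof}
No level is empty, so there is an infinite branch by König's lemma. Let $C_0,C_1,\dots$ be any infinite branch. By König's lemma again, it contains an infinite run, that is, a run whose prefix of length $i$ belongs to $C_i$ for all $i$. This run has output $y$ by \cref{lem:runs}. Since advances are bounded, the branch has output $y$ too.

The root has only one child, because the outputs of the runs of $R_1$ are at distance at most $2M\le K$. Now let two infinite branches fork at a cluster $C$ of level $i-1$, and take an infinite run in each. The outputs of these runs after $i$ transitions are prefixes of $y$. They are at distance more than $K$, since the runs lie in distinct children of $C$. Hence their lengths, suitably ordered, satisfy
\[
|\com(C)|\le k_1 \qquad\text{and}\qquad k_1+K<k_2\le|\com(C)|+L .
\]
By \cref{lem:period}, $\sigma^{k_2}(y)$ has a period $p\le L+K$. We conclude because $p$ divides $N$ and $k_2\le|\com(C)|+N$.
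\end{proof}

\subparagraph*{Blocks.}
To obtain (T2), we let each node guess a few output letters ahead, up to the end of a block of length $N$. Let $\ell(C)=0$ if $C$ is the root. Otherwise, let $\ell(C)$ be the least multiple of $N$ that is at least $|\com(C)|+N$. The nodes of $T_x$ are the pairs
\[
(C,\gamma)\quad\text{where $C$ is a cluster, $\gamma\in B^{\ell(C)}$ and $\com(C)\pref\gamma$.}
\]
If $C'$ is the parent of $C$, then the parent of $(C,\gamma)$ is $(C',\gamma[1{:}\ell(C')])$. The label of $(C,\gamma)$ is the rest of $\gamma$, viewed as a word over $B^N$. Thus $\val(C,\gamma)=\gamma$.

\begin{proof}[Proof of \cref{prop:trees}]
Name the node $(C,\gamma)$ by the name of $C$ and the word $w=\com(C)^{-1}\gamma$, which is shorter than $2N$. The first $\ell(C')-|\com(C')|$ letters of $\lab(C)\,w$ form the word in the name of its parent, and the remaining letters form its label. So the automaton for $(S_x)$ only has to store in addition $|\com(C)|$ modulo $N$ for each current cluster $C$. Hence $(T_x)$ is sequential.

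Let $x\in\Dom(f)$ and $y=f(x)$. Every infinite branch $(C_i)$ of $S_x$ lifts to the infinite branch $(C_i,y[1{:}\ell(C_i)])$ of $T_x$. Conversely, let $(C_i,\gamma_i)$ be an infinite branch of $T_x$. For $j$ large enough, $\gamma_i$ and $\com(C_j)$ are both prefixes of $\gamma_j$, and the second is the longer. So $\gamma_i\pref\com(C_j)\pref y$. The infinite branches of $T_x$ are therefore exactly the lifts, and (T1) holds.

If two lifts fork at $(C,\gamma)$, then the underlying branches of $S_x$ fork at $C$. By \cref{lem:clusters}, $C$ is not the root, so $|\gamma|\ge|\com(C)|+N$, and $\gamma^{-1}y$ has period $N$. That is, $y=\gamma\,b^\omega$ for some $b\in B^N$, which is (T2).
\end{proof}

\section{Description of the two-way transducer}
\label{sec:machine}

We now prove \cref{prop:machine}. Let $(T_x)$ be a sequential family over $\Gamma$, and fix $x$ such that $T_x$ represents a word $y$. What the construction does on other inputs is irrelevant.

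The levels $V_i$ of $T_x$ are non-empty. Let $r_i$ be the deepest common ancestor of the nodes of $V_i$. Then $r_{i-1}$ is an ancestor of $r_i$, and every $r_i$ lies on every infinite branch. Writing the labels along $r_0,r_1,\dots$ would be safe, but this sequence may become constant. We therefore take some letters out of the labels and write them earlier.

\subsection{Keeping one letter in reserve}

Level by level, we give each node $v$ a \emph{new label} $\new(v)\in\Gamma^*$ and a \emph{reserve} $\res(v)\in\Gamma\cup\{\varepsilon\}$. Both are empty at the root. We also define $s_i\in\Gamma\cup\{\varepsilon\}$ for $i\ge1$. If $u$ is an ancestor of $v$, then $\new(u,v)$ denotes the concatenation of the new labels on the path from $u$ (excluded) to $v$ (included). Level $i\ge1$ is treated in two steps.

\begin{description}
\item[Withdrawal.] Let $v\in V_i$ have parent $u$. Suppose that $\res(u)=\varepsilon$ and that, for some letter $b$, we have $\lab(v)=b\beta$ and $\new(r_{i-1},u)\in b^*$. Then $v$ \emph{withdraws} $b$: we set $\res(v)=b$ and $\new(v)=\beta$. Otherwise we set $\res(v)=\res(u)$ and $\new(v)=\lab(v)$.
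\item[Release.] If all the nodes of $V_i$ now have the same letter $b$ in reserve, we set $s_i=b$ and reset all their reserves to $\varepsilon$. Otherwise we set $s_i=\varepsilon$.
\end{description}

The machine will write the limit of the words
\[
W_i\coloneqq s_1\,\new(r_0,r_1)\;s_2\,\new(r_1,r_2)\;\cdots\;s_i\,\new(r_{i-1},r_i).
\]

\begin{example}
Take the tree of runs of the transducer of \cref{ex:double}, on an input that starts with $0^m$. Two paths leave the root, one labelled $0,0,\dots$ and the other $00,00,\dots$. At each of the first $m$ levels, both paths withdraw a $0$, which is released at once. So $W_m=0^m$, and the new labels are $\varepsilon$ on the first path and $0$ on the second. If the next input letter is $2$, only the second path survives, and $W_{m+1}=0^m\,0^m\,2$.
\end{example}

\begin{lemma}
\label{lem:finite}
There is a complete deterministic finite automaton whose state after $x[1{:}i]$ determines level $i$, its new labels, and $s_i$.
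\end{lemma}

\begin{proof}
We extend the automaton of the family. It stores the reserves of the current level. For each pair $(v,v')$ of nodes of this level, it also stores the set $P(v,v')$ of letters that occur in $\new(t,v)$, where $t$ is the deepest common ancestor of $v$ and $v'$. We have $P(v,v)=\varnothing$. If $v\ne v'$ have parents $u$ and $u'$, then $P(v,v')$ consists of $P(u,u')$ and the letters of $\new(v)$. The withdrawal test can be evaluated, because the letters of $\new(r_{i-1},u)$ are those of $\bigcup_{u'\in V_{i-1}}P(u,u')$.
\end{proof}

\subsection{Invariant and productivity}

\begin{lemma}[Invariant]
\label{lem:invariant}
For all $i\ge0$ and $v\in V_i$, we have $\val(v)=W_i\,\res(v)\,\new(r_i,v)$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Assume the equality at level $i-1$. A letter $b$ withdrawn at level $i$ commutes with the word $\new(r_{i-1},u)\in b^*$. So after the withdrawal step, every $v\in V_i$ satisfies
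\[
\val(v)=W_{i-1}\,\res(v)\,\new(r_{i-1},r_i)\,\new(r_i,v).
\]
This gives the claim if there is a release, and also if $\res(v)=\varepsilon$.

In the remaining case $\res(v)$ is a letter $b$ and there is no release, and it is enough to show that $\new(r_{i-1},r_i)\in b^*$. Let $w\in V_k$ be the deepest ancestor of $v$ that made a withdrawal. There was no release at levels $k,\dots,i$, so all the descendants of $w$ in $V_i$ have $b$ in reserve. As there is no release at level $i$, they are not all of $V_i$. Hence $w$ lies strictly below $r_i$, and the path from $r_{k-1}$ to the parent of $w$ contains the path from $r_{i-1}$ to $r_i$. Its new labels are in $b^*$, because $w$ passed the withdrawal test.
\end{proof}

Taking $v$ on an infinite branch, we get $W_i\pref y$ for all $i$.

\begin{lemma}[Productivity]
\label{lem:productive}
The length of $W_i$ tends to infinity.
\end{lemma}

\begin{proof}
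Suppose that $W_i=W$ for all $i\ge i_0$. Then there is no release after level $i_0$. So from this level on, a non-empty reserve is passed on to all descendants, and each branch makes at most one more withdrawal. In particular, an infinite branch has infinitely many non-empty new labels. Since the $r_i$ lie on such a branch and $W_i$ does not grow, the sequence $(r_i)$ is ultimately constant. Increasing $i_0$, we may assume that $r_i=r$ for all $i\ge i_0$.

Then two children of $r$ have infinitely many descendants. By König's lemma two infinite branches fork at $r$, and (T2) gives $y=\val(r)\,b^\omega$ for some letter $b$.

Let $c$ be the letter that follows $W$ in $y$. As there is no release, every level after $i_0$ contains a node whose reserve is not $c$, and the reserve of its parent is not $c$ either. By König's lemma, there is an infinite branch $(v_i)$ with $\res(v_i)\ne c$ for all $i\ge i_0$. \cref{lem:invariant} and (T1) give $W\res(v_i)\pref y$, so $\res(v_i)=\varepsilon$ for all $i\ge i_0$.

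But this branch passes through $r$ and has output $\val(r)\,b^\omega$. Below $r$, its labels, and therefore its new labels, are in $b^*$. Thus the first $v_i$ with $i>i_0$ and $\lab(v_i)\ne\varepsilon$ withdraws $b$, and $\res(v_i)=b$. This is a contradiction.
\end{proof}

\subsection{Walking down the tree}

It remains to write the limit of the $W_i$. By Lemmas~\ref{lem:HU} and~\ref{lem:finite}, we may let the \tDT{} see level $i$, its new labels and $s_i$ when its head is at position $i$. The machine keeps the name of a \emph{current node} $u\in V_i$, with its head at position $i$. It starts with the root and repeats three steps.

\begin{enumerate}
\item \textbf{Scan.} Move right, maintaining for each child of $u$ the set of its descendants in the current level. When moving from position $j-1$ to position $j$, write $s_j$ if all the nodes of $V_{j-1}$ descend from $u$. Stop at the first position $e>i$ where only one child $u'$ has descendants. The scan may go on forever.
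\item \textbf{Return.} If $e>i+1$, go to position $e-1$, choose two nodes of $V_{e-1}$ below distinct children of $u$, and follow their parents leftwards. They first coincide at $u$, that is, at position $i$. Then move right once.
\item \textbf{Descend.} The head is now at position $i+1$. Write $\new(u')$ and make $u'$ the current node.
\end{enumerate}

These steps only store names and sets of names, so they define a \tDT.

\begin{proof}[Proof of \cref{prop:machine}]
The ancestors of the nodes $r_j$ form a finite or infinite path from the root, which we call the \emph{trunk}. A node is on the trunk if and only if all sufficiently deep levels descend from it. So the scan from a node $u$ of the trunk stops if and only if a child of $u$ is on the trunk, and $u'$ is then this child. The successive current nodes are therefore the nodes of the trunk, in order.

The scan from $u$ moves from $j-1$ to $j$ exactly when $u$ is the deepest common ancestor of its own descendants in $V_{j-1}$. It writes $s_j$ if, in addition, these descendants are all of $V_{j-1}$. Hence it writes $s_j$ exactly when $u=r_{j-1}$.

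Thus, for each node $u$ of the trunk in turn, the machine writes $\new(u)$ and then the words $s_j$ such that $r_{j-1}=u$, by increasing $j$. Its output is $s_1\,\new(r_0,r_1)\,s_2\,\new(r_1,r_2)\cdots$, which is $y$ by Lemmas~\ref{lem:invariant} and~\ref{lem:productive}. Finally, each position $j\ge1$ is visited during the scan from $r_{j-1}$, so the head tends to infinity.
\end{proof}

All the constructions are effective, and \cref{thm:main} is proved.

\begin{remark}
The same words $W_i$ also yield a copyless streaming string transducer, as in~\cite{CD22}. The paths from $r_i$ to $V_i$ split into fewer than $2|V_i|$ non-branching segments, and we store the new labels of each segment in one register. Reading a letter creates, discards and concatenates segments, and appends $s_{i+1}\,\new(r_i,r_{i+1})$ to the output. No register is copied.
\end{remark}

\section{Outlook}

Continuity is used only in \cref{lem:runs}, and \cref{prop:machine} applies to any sequential family of trees. Our argument does not settle the conjecture of~\cite{DFKL20} for continuous \emph{regular} functions, since it relies on each run writing its output from left to right. It would be interesting to know whether \cref{def:represent} has an analogue for trees labelled by register updates. We have also made no attempt to keep the \tDT{} small, and its optimal size remains to be determined.

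\end{document}
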